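\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bS}{{\bf S}}
\newcommand{\cY}{{\cal Y}}

\begin{document}
\title{Necessary and sufficient conditions for the directed motion of
domain walls in periodically driven biaxial ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Conditions for the directed motion of domain walls}
\institute{}

\abstract{
Rectification of a weak unbiased periodic magnetic field by a domain wall
(DW) in a biaxial ferromagnet is studied within the full Landau-Lifshitz
equation with Gilbert damping. Zolotaryuk and Osmanov found two symmetries
of the field that forbid a net drift. We prove that there are no others.
For any polarisation and any real-analytic waveform that breaks both
symmetries, the drift is nonzero for all weak amplitudes, frequencies and
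material constants outside a closed set of measure zero. For an easy-axis
field, the cubic term of the average velocity is computed exactly at
arbitrary damping, anisotropy and frequency. It reduces to the known
perturbative expression for slow driving and weak damping, is resonant at
the spin-wave gap, and is opposite in sign to that expression at high
frequencies.}

\PACS{{05.45.Yv}{Solitons} \and {75.10.Hk}{Classical spin models} \and
{75.78.Fg}{Dynamics of domain structures}}
\maketitle

\section{Introduction}

A domain wall (DW) in a ferromagnet can travel over long distances even if
the applied field has zero time average. This drift has been known since
the early work on microwave-driven walls \cite{sm,bgd}. It is natural to
ask which periodic fields produce it.

In the theory of ratchets, such questions are treated by listing the
symmetries that reverse the velocity \cite{fyz}. This method was extended
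to topological solitons in \cite{sz,fzmf}. Invariance under time shifts
further fixes the form of the current as a series in the driving amplitudes
\cite{qca,cqa}. Neither argument shows that the coefficients of the series
are nonzero. Indeed, some ratchets have additional, hidden symmetries which
suppress the current when the obvious ones are broken \cite{r01,cr}.

For the biaxial ferromagnet, Zolotaryuk and Osmanov \cite{zo} identified
two symmetries whose violation is necessary for a net drift in the presence
of damping. They also obtained the velocity in a biharmonic easy-axis field
from adiabatic soliton perturbation theory. Recently, Akosa et al.\
\cite{ak} derived a sum rule and a cubic drift law for chiral walls, again
with collective coordinates. On the rigorous side, the stability of static
and precessing walls is known \cite{cl,ci}, and time-periodic N\'eel walls
have been constructed \cite{hu,cap}. To our knowledge, the converse of the
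criterion of \cite{zo} has not been proved, and the cubic coefficient has
not been found without a trial profile.

The aim of this work is to settle both points for the full Landau-Lifshitz
(LL) equation. The main result is that the conditions of \cite{zo} are also
generically {\it sufficient}, for every polarisation and every
real-analytic waveform. This includes all finite sums of harmonics.

Section \ref{s2} introduces the model and the driven wall. The symmetries
are recalled and the main result is stated in Section \ref{s3}. In Section
\ref{s4} the velocity is found to all orders in the field for strong
anisotropy, and Section \ref{s5} deduces the main result from it. The cubic
term for arbitrary parameters is computed in Section \ref{s6}. The last
section discusses particular drives and open questions.

\section{Model and equations of motion}\label{s2}

The unit magnetisation vector $\bS(x,t)$ obeys
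\begin{equation}\label{LL}
\partial_t\bS=-\bS\times(\partial_x^2\bS+\hat J\bS+\bH)
+\lambda\,\bS\times\partial_t\bS ,
\end{equation}
with $\lambda>0$. We choose units so that
$\hat J=\mbox{diag}(-\kappa,0,1)$ with $\kappa>0$. Thus OZ is the easy axis
and OX is the hardest one. In the notation of \cite{zo}, $\beta_3=1$ and
$\beta_1=-\kappa$. The field is
\begin{equation}
\bH(t)=\big(\epsilon_xh_x(\omega t),\,\epsilon_yh_y(\omega t),\,
\epsilon_zh_z(\omega t)\big).
\end{equation}
The waveform $\bh$ is smooth, $2\pi$-periodic and has zero mean. The three
amplitudes are independent parameters. Averages over a period are denoted
by $\langle\cdot\rangle$.

At $\bH=0$ there are two Bloch walls of opposite polarity,
$\bS^\pm=(0,\pm\sech x,\tanh x)$. Near $\bS^+$ we write
$$\bS=(\tanh a,\ \sech a\cos b,\ \sech a\sin b).$$
Equation (\ref{LL}) becomes the semilinear system
\begin{align}
\lambda b_t-a_t={}&b_{xx}-2a_xb_x\tanh a+\sin b\cos b\nonumber\\
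&+(H_z\cos b-H_y\sin b)\cosh a,\label{eb}\\
b_t+\lambda a_t={}&a_{xx}+(b_x^2-a_x^2-\kappa-\sin^2b)\tanh a\nonumber\\
&+H_x-(H_y\cos b+H_z\sin b)\sinh a.\label{ea}
\end{align}
We pass to the frame $\xi=x-X(t)$ and put
$$c=\dot X,\quad b=\arcsin(\tanh\xi)+\eta,\quad n=\sech\xi .$$
The position $X$ is fixed by $(\eta,n)=0$, where
$(f,g)=\int fg\,d\xi$. The equations take the form
\begin{align}
\lambda\eta_t-a_t+L\eta-\lambda cn&=f_1,\nonumber\\
\eta_t+\lambda a_t+(L+\kappa)a-cn&=f_2,\label{lin}
\end{align}
where $L=-\partial_\xi^2+1-2n^2$, and $f_{1,2}$ collect the field and the
nonlinear terms. The spectrum of $L$ consists of the simple eigenvalue $0$,
with eigenfunction $n$, and the continuum $[1,\infty)$ \cite{win}.

A transverse field tilts the domains, so we work in the spaces
$\cY^k=W^{k,2}(\mathbb R)\oplus\mbox{span}\{1,\tanh\xi\}$. They are Banach
algebras for $k\ge1$. Each element is the sum of a multiple of $n$, a
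combination of $\tanh\xi$ and $1-\pi n/2$, and a function in $W^{k,2}$
orthogonal to $n$. On the second part $L$ acts as the identity, up to a
smooth decaying term of the third kind. Hence (\ref{lin}) splits into the
equations for the $n$-components and $2\times2$ systems in which $L$ is
replaced by a number $\ell\ge1$. One solves first for the limits at
infinity ($\ell=1$), and then applies the spectral theorem to the rest.

The following statement gives the velocity a precise meaning. Its proof
uses standard parabolic methods \cite{hen}.

\medskip\noindent{\bf Proposition 1.} {\it There is a connected open set
$${\cal U}=\{(\epsilon,\lambda,\kappa,\omega):\
\lambda,\kappa,\omega>0,\ |\epsilon|<\epsilon_0(\lambda,\kappa,\omega)\},$$
with $\epsilon_0>0$, on which (\ref{lin}) has a unique small solution
$(\eta,a,c)$ with the period of the field. It attracts exponentially all
solutions with $(\eta,a)$ initially small in $\cY^2$, and for all of them
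$X(t)/t\to v_+:=\langle c\rangle$. The function $v_+$ is real analytic on
${\cal U}$.}

\medskip\noindent{\it Proof.} Put $u=(\eta,a)$ and solve the equations for
$u_t$. In the condition $(\eta_t,n)=0$, the coefficient of $c$ is
$(b_\xi,n)\approx2$. So $c$ is an analytic function of $(u,\bH)$, and
$$u_t={\cal L}u+N(u,\bH).$$
Here $N$ is analytic from a neighbourhood of zero in
$(\cY^2)^2\times\mathbb R^3$ to $(\cY^1)^2$, and
$N=O(|\bH|+\|u\|^2)$.

Under the linear flow, the $n$-component of $a$ decays at the rate
$\lambda\kappa/(1+\lambda^2)$. For $\ell\ge1$ the quantity
$E=\ell|\eta|^2+(\ell+\kappa)|a|^2$ satisfies
$$\dot E=-\frac{2\lambda\,[\ell^2|\eta|^2+(\ell+\kappa)^2|a|^2]}
{1+\lambda^2}\le-\frac{2\lambda\ell}{1+\lambda^2}E .$$
Therefore $e^{t{\cal L}}$ decays exponentially in $\cY^2$, and its norm from
$\cY^1$ to $\cY^2$ is at most $Ct^{-1/2}e^{-\gamma_0t}$ with $\gamma_0>0$.
For small $\epsilon$ the map
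$$u\mapsto\int_0^\infty e^{\sigma{\cal L}}N(u,\bH)(t-\sigma)\,d\sigma$$
is thus a contraction on a small ball of continuous periodic functions.
The same estimates on $t\ge0$, with the weight $e^{\gamma_0t/2}$, give
exponential attraction of $u$ and hence of $c$.

In the time variable $\omega t$, a small complex change of
$(\lambda,\kappa,\omega)$ alters the $2\times2$ generators by a small
multiple of $\ell$, so the estimates persist. The iterates are holomorphic
in all parameters and converge uniformly. This proves analyticity.
\hfill$\square$

\medskip
The Taylor coefficients of the periodic solution in $\epsilon$ are found
successively from (\ref{lin}). They belong to the space $\cY^\infty$ of
smooth periodic functions of time with values in every $\cY^k$.

\section{Symmetries of the Landau-Lifshitz equation}\label{s3}

Let $R_x$, $R_y$, $R_z$ be the rotations by $\pi$ about the coordinate
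axes, for example $R_y=\mbox{diag}(-1,1,-1)$. If $\bS(x,t)$ solves
(\ref{LL}) in the field $\bH$, then $R\bS(\pm x,t)$ solves it in the field
$R\bH$, for each of these rotations.

The rotation $R_z$ exchanges $\bS^+$ and $\bS^-$. The rotation $R_y$,
combined with $x\to-x$, preserves $\bS^+$ and reverses the velocity. Denote
the velocity of the second wall by $v_-$. Uniqueness in Proposition 1 gives
\begin{equation}\label{sym}
v_-[\bh]=v_+[R_z\bh],\qquad v_+[R_y\bh]=-v_+[\bh].
\end{equation}
As in \cite{zo}, net motion means motion that survives averaging over the
polarity. It is measured by $\bar v=(v_++v_-)/2$. Since $R_x=R_yR_z$, this
quantity is odd under both $R_x$ and $R_y$. It is also unchanged by time
shifts. Hence $\bar v=0$ whenever there is a $\tau$ such that
\begin{equation}\label{cond}
\bh(s+\tau)=R\,\bh(s)\quad\mbox{for all }s,
\end{equation}
with $R=R_y$ or $R=R_x$. These are the symmetries
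$\widehat{\cal S}_{1x}$ and $\widehat{\cal S}_{1y}$ of \cite{zo}. The first
one gives even $v_+=v_-=0$. Our main result is the converse.

\medskip\noindent{\bf Theorem.} {\it Let $\bh$ be real analytic.

(a) $\bar v$ vanishes identically on ${\cal U}$ if and only if
(\ref{cond}) holds for some $\tau$ with $R=R_x$ or $R=R_y$.

(b) $v_+$ vanishes identically if and only if (\ref{cond}) holds for some
$\tau$ with $R=R_y$. The same is true of $v_-$.

When the respective condition fails, the velocity is nonzero on an open
dense subset of ${\cal U}$ of full measure.}

\medskip
The ``if'' parts have just been shown. The last sentence follows from (a)
and (b), because the velocities are analytic and ${\cal U}$ is connected.
It remains to recover a symmetry from the absence of drift. For this we
need a limit in which all orders in the field can be summed.

\section{Average DW velocity in the limit of strong anisotropy}\label{s4}

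Fix $\gamma>0$. For $0<\mu\le1$ put
\begin{gather}
\omega=1,\quad\kappa=\mu^{-2},\quad\lambda=\gamma\mu^2,\quad
a=\mu A,\quad c=V/\mu,\nonumber\\
\bH=(B_x/\mu,\ B_y,\ \mu B_z),\label{sc}
\end{gather}
where $(B_x,B_y,B_z)=(\rho_xh_x,\rho_yh_y,\rho_zh_z)$. This is a slowly
driven version of the sine-Gordon regime of the LL equation \cite{mik,dg}.
With $\delta=1/\gamma$, define
\begin{gather}
F_\delta f(t)=(1+\delta\partial_t)^{-1}f
=\int_0^\infty e^{-\sigma}f(t-\delta\sigma)\,d\sigma,\nonumber\\
\alpha=\arccos B_y,\qquad M=\sin\alpha-\alpha\cos\alpha,\nonumber\\
q[\bh]=M^{-1}F_\delta\big(B_z\sin\alpha+\alpha\dot B_x\big).\label{q}
\end{gather}

\noindent{\bf Proposition 2.} {\it As $\mu\to0$, every Taylor coefficient
of $\mu v_+$ in $\rho$ tends to the corresponding coefficient of}
\begin{equation}\label{vlim}
-\Big\langle\frac{\delta\,q}{\sqrt{1+\delta^2q^2}}\Big\rangle .
\end{equation}

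\noindent{\it Proof.} All equalities below are between power series in
$\rho$. Put $D=\mu\partial_t-V\partial_\xi$ and
$U(b)=\frac12(\cos b-B_y)^2$. Equations (\ref{eb}) and (\ref{ea}) become
\begin{align}
\gamma\mu Db-DA&=b_{\xi\xi}-U'(b)+\mu B_z\cos b+O(\mu^2),\nonumber\\
Db+A-B_x&=O(\mu^2).\label{ss}
\end{align}
Each remainder is $\mu^2$ times an analytic function of $\mu$, the field,
the unknowns and their derivatives.

We first show, by induction on the degree in $\rho$, that

(i) the coefficients of $\eta$, $A$, $V$ are smooth functions of
$\mu\in[0,1]$ with values in $\cY^\infty$;

(ii) at $\mu=0$, those of $\eta$ are odd in $\xi$ and those of $A$ are even.

The coefficients of a given degree solve the scaled form of (\ref{lin}),
\begin{align*}
\gamma\mu^2\eta_t-\mu A_t+L\eta-\gamma\mu Vn&=f_1,\\
\mu\eta_t+\gamma\mu^4A_t+(1+\mu^2L)A-Vn&=f_2 .
\end{align*}
The sources are built from the field and from coefficients of lower degree,
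so they are smooth in $\mu$. By (\ref{ss}) and the induction hypothesis,
$f_1$ is odd and $f_2$ is even at $\mu=0$.

Orthogonally to $n$, the determinant for the harmonic $e^{ikt}$ is
$$\Delta=\ell(1+\mu^2\ell)-(1+\gamma^2\mu^4)\mu^2k^2
+i\gamma\mu^2k(1+2\mu^2\ell).$$
If $(1+\gamma^2)\mu^2k^2\le1/2$, then $\mbox{Re}\,\Delta\ge1/2$. Otherwise
$|\mbox{Im}\,\Delta|\ge\gamma/[2(1+\gamma^2)|k|]$. So the inverse matrix and
all its $\mu$-derivatives grow at most polynomially in $k$ and $\ell$,
uniformly in $\mu\in[0,1]$. This proves (i) for the orthogonal part.

Let $\varphi n$, $f_1^0n$, $f_2^0n$ be the $n$-components of $A$, $f_1$,
$f_2$. Then
\begin{align*}
(1+\gamma^2\mu^4)\dot\varphi+\gamma\varphi&=\gamma f_2^0-f_1^0/\mu,\\
V&=\varphi+\gamma\mu^4\dot\varphi-f_2^0 .
\end{align*}
By parity, $f_1^0=0$ at $\mu=0$. Hence $f_1^0/\mu$ is smooth, and (i)
follows. At $\mu=0$ we have $L\eta=f_1$ and $A=Vn+f_2$, which gives (ii).

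We may therefore expand (\ref{ss}) in $\mu$. Eliminating $A$, we get
\begin{equation}\label{sg}
D^2b+\gamma\mu Db=b_{\xi\xi}-U'(b)+\mu(B_z\cos b+\dot B_x)+O(\mu^2).
\end{equation}
At $\mu=0$ this reads $(1-V^2)b_{\xi\xi}=U'(b)$. For given $V$ it has only
one power series solution with $(\eta,n)=0$, because $L$ is injective
orthogonally to $n$. This solution is the kink
$$\tan\frac b2=\tan\frac\alpha2\,
\tanh\frac{\xi\sin\alpha}{2\sqrt{1-V^2}} .$$
It runs from $-\alpha$ to $\alpha$ and obeys
$\sqrt{1-V^2}\,b_\xi=\cos b-B_y$. Thus $(b_\xi,b_\xi)=2M/\sqrt{1-V^2}$.

Now differentiate (\ref{sg}) in $\mu$ at $\mu=0$, using
$$D^2=V^2\partial_\xi^2-\mu(2V\partial_t\partial_\xi+\dot V\partial_\xi)
+\mu^2\partial_t^2 .$$
Multiply by $b_\xi$, whose coefficients decay exponentially, and integrate.
The terms with $\partial_\mu b$ drop out, since $b_\xi$ is annihilated by
the symmetric operator $(1-V^2)\partial_\xi^2-U''(b)$. The term with
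$\partial_\mu V$ drops out, since $(b_\xi,b_{\xi\xi})=0$. What remains is
\begin{equation}\label{mom}
(\partial_t+\gamma)\frac{MV}{\sqrt{1-V^2}}=-B_z\sin\alpha-\alpha\dot B_x .
\end{equation}
Its periodic solution is $V/\sqrt{1-V^2}=-\delta q$. Since
$\mu v_+=\langle V\rangle$, this proves (\ref{vlim}). \hfill$\square$

\medskip
For $B_y=0$, equation (\ref{mom}) is the familiar momentum balance of a
damped kink \cite{ms}. It describes a relativistic particle, whose ratchet
current was studied in \cite{qac}.

\section{Sufficiency of the symmetry breaking}\label{s5}

We shall see that zero drift forces the maximum of $q$ to equal minus its
minimum. The following lemma shows that the maximum of a filtered signal
determines the signal up to a shift.

\medskip\noindent{\bf Lemma.} {\it Let $f$ and $\tilde f$ be nonconstant,
real analytic and periodic, and let $\delta_j\downarrow0$. Suppose that
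$F_{\delta_j}f$ and $F_{\delta_j}\tilde f$ have equal maxima, attained at
points $t_j\to0$ and $\tilde t_j\to0$.

(i) Then $f=\tilde f$ and $t_j=\tilde t_j$ for large $j$. The ratio
$t_j/\delta_j$ tends to a positive algebraic number $r$.

(ii) If $w$ is real analytic and periodic, and $F_{\delta_j}w(t_j)=0$ for
large $j$, then $w=C\dot f$ with a constant $C$.}

\medskip\noindent{\it Proof.} If $w$ has a zero of order $k\ge0$ at the
origin, Taylor's formula gives
\begin{equation}\label{tay}
F_\delta w(t)=w^{(k)}(0)\,\delta^kP_k(t/\delta)
+O\big((|t|+\delta)^{k+1}\big),
\end{equation}
where
$$P_k(r)=\int_0^\infty e^{-\sigma}\frac{(r-\sigma)^k}{k!}\,d\sigma
=\sum_{i=0}^k(-1)^{k-i}\frac{r^i}{i!}.$$
For even $k$ we have $P_k>0$. For odd $k$ we have $P_k'=P_{k-1}>0$, so $P_k$
has one real zero $r_k$, which is algebraic. Further, $r_1=1$ and
$$P_{k+2}(r)-P_k(r)=\frac{r^{k+1}}{(k+1)!}\Big(\frac r{k+2}-1\Big).$$
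If $0<r_k\le k$, then $P_{k+2}(r_k)<0<P_{k+2}(k+2)$, so
$r_k<r_{k+2}<k+2$. By induction the zeros are positive and distinct. Thus,
for odd $m$,
\begin{equation}\label{dist}
P_k(r_m)\ne0\quad\mbox{for all }k\ne m .
\end{equation}

The origin is a point of maximum of $f$, so $\dot f$ has a zero of odd
order $m$ there. Apply (\ref{tay}) to $F_{\delta_j}\dot f(t_j)=0$. The ratio
$t_j/\delta_j$ is bounded, since otherwise the term $t_j^m$ would dominate.
Hence it tends to $r=r_m$. The maximum equals
$$f(0)+f^{(m+1)}(0)\,\delta_j^{m+1}\,[P_{m+1}(r_m)+o(1)].$$
Comparing with $\tilde f$, we find that $f(0)=\tilde f(0)$ and that $m$ is
the same for both functions. In particular $\tilde t_j/\delta_j\to r_m$.

Suppose that $w=f-\tilde f$ is not identically zero. Then it has a zero of
finite order $k>m$. Equality of the maxima gives
$$F_{\delta_j}w(t_j)\ge0\ge F_{\delta_j}w(\tilde t_j).$$
But by (\ref{tay}) and (\ref{dist}), both numbers are nonzero and have the
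same sign for large $j$. Hence $f=\tilde f$. Next, $t_j$ and $\tilde t_j$
are zeros of $F_{\delta_j}\dot f$. Its derivative does not vanish between
them, by (\ref{tay}) with $k=m-1$. So they coincide.

For (ii), choose $C$ so that the $m$-th derivative of $w-C\dot f$ vanishes
at the origin. This function satisfies the same hypothesis as $w$. By
(\ref{tay}) and (\ref{dist}) it cannot have a zero of finite order
$k\ne m$. Therefore it vanishes identically. \hfill$\square$

\medskip\noindent{\it Proof of the Theorem.} In case (a) suppose that
$\bar v\equiv0$, and put ${\cal G}=\{\bh,R_z\bh\}$. In case (b) suppose that
$v_+\equiv0$, and put ${\cal G}=\{\bh\}$. The statement for $v_-$ then
follows from (\ref{sym}). If $h_x=h_z=0$, condition (\ref{cond}) holds with
$R_y$ and $\tau=0$, so we exclude this case.

\smallskip{\it Step 1: equality of maxima.} By Proposition 2, the sum of the
expressions (\ref{vlim}) over $\bg\in{\cal G}$ vanishes. The function $q$ is
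linear in $(\rho_x,\rho_z)$, and all odd Taylor coefficients of
$p/\sqrt{1+p^2}$ are nonzero. Separating the homogeneous terms gives
\begin{equation}\label{odd}
\sum_{\bg\in{\cal G}}\langle q[\bg]^N\rangle=0\quad\mbox{for all odd }N .
\end{equation}
This holds for all $\delta>0$, all $\rho_x,\rho_z$ and all small $\rho_y$.
A compactly supported measure with vanishing odd moments is even, and so is
its support. Since $-q[\bg]=q[R_y\bg]$, we obtain
\begin{equation}\label{max}
\max_{\bg\in{\cal G},\,t}q[\bg](t)=
\max_{\tilde\bg\in R_y{\cal G},\,t}q[\tilde\bg](t).
\end{equation}

{\it Step 2: equality of gradients.} We use (\ref{max}) near the point
$\rho=(0,0,1)$ if $h_z\ne0$, and near $\rho=(1,0,0)$ if $h_x\ne0$. At these
points $q[\bg]=F_\delta f$, with $f=g_z$ and $f=\frac\pi2\dot g_x$
respectively. The maximum is positive and is attained at finitely many
pairs $(\bg,t)$. From (\ref{q}),
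\begin{gather}
\partial_{\rho_x}q=\tfrac\pi2F_\delta\dot g_x,\qquad
\partial_{\rho_z}q=F_\delta g_z,\nonumber\\
\partial_{\rho_y}q=\tfrac\pi2\,g_yF_\delta f-\rho_xF_\delta(g_y\dot g_x).
\label{grad}
\end{gather}
By Danskin's theorem \cite{dan}, the one-sided directional derivative of a
maximum of smooth functions over a compact set is the largest directional
derivative among the maximisers. Hence the gradients at the maximisers on
the two sides of (\ref{max}) have the same convex hull. A vertex of this
polytope is a gradient on both sides. So for each $\delta$ there are
maximisers $(\bg,t)$ and $(\tilde\bg,\tilde t)$ with equal values and equal
gradients.

Choose $\delta_j\downarrow0$ along which $\bg$ and $\tilde\bg$ are fixed and
$t_j$, $\tilde t_j$ converge. Shift $\bg$ and $\tilde\bg$ in time so that
both limits are zero. By the Lemma, $f=\tilde f$, $t_j=\tilde t_j$ and
$t_j/\delta_j\to r$. Put ${\bf d}=\bg-\tilde\bg$.

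\smallskip{\it Step 3: the point $(0,0,1)$.} Here $d_z=0$. Equality of the
$\rho_y$-derivatives gives $d_y(t_j)=0$. Since $t_j\to0$ and $t_j\ne0$,
analyticity implies $d_y=0$. Equality of the $\rho_x$-derivatives gives
$F_{\delta_j}\dot d_x(t_j)=0$. Part (ii) of the Lemma and the zero means
yield $d_x=Cg_z$.

Undo the shifts, and apply $R_z$ if $\bg$ came from $R_z\bh$. We find a
shift $\tau$ and a constant $C$ such that
\begin{equation}\label{A}
\bh(s)-R\,\bh(s+\tau)=(Ch_z(s),0,0).
\end{equation}
Here $R\in\{R_x,R_y\}$ in case (a), and $R=R_y$ in case (b).

\smallskip{\it Step 4: the point $(1,0,0)$.} Here $d_x=0$, and part (ii) of
the Lemma gives $d_z=C'\ddot g_x$. The $\rho_y$-derivatives give
$$\tfrac{\pi^2}4\,d_yF_{\delta_j}\dot g_x=F_{\delta_j}(d_y\dot g_x)
\quad\mbox{at }t_j .$$
Suppose that $d_y$ has a zero of finite order $k\ge0$ at the origin. Since
$\dot g_x(0)>0$, the terms of order $\delta_j^k$ yield
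$$\pi^2r^k=4\,k!\,P_k(r).$$
This is impossible, because $r>0$ is algebraic and $\pi$ is transcendental.
So $d_y=0$. As before we obtain
\begin{equation}\label{B}
\bh(s)-R'\,\bh(s+\tau')=(0,0,C'\ddot h_x(s)),
\end{equation}
with the same choices for $R'$ as for $R$.

\smallskip{\it Step 5: the constants.} If $C=0$ or $C'=0$, condition
(\ref{cond}) holds. If $h_z=0$, the last component of (\ref{B}) forces
$C'=0$. So assume that $h_z\ne0$ and $C\ne0$.

Let $\Sigma_x,\Sigma_y,\Sigma_z$ be the sets of harmonics present in the
three components. For $k\in\Sigma_z$, equation (\ref{A}) gives
$$e^{ik\tau}=-1,\qquad(1+R_{11})\,\hat h_x(k)=C\hat h_z(k)\ne0 .$$
Hence $R=R_x$ and $\Sigma_z\subset\Sigma_x$. In case (b) this is a
contradiction, so (b) is proved.

In case (a) we now have $h_x\ne0$, so (\ref{B}) is available, and we may
assume $C'\ne0$. For $k\in\Sigma_x$ it gives
$$e^{ik\tau'}=R'_{11},\qquad
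(1+R'_{11})\,\hat h_z(k)=-C'k^2\hat h_x(k)\ne0 .$$
Hence $R'=R_x$ and $\Sigma_x=\Sigma_z$. On this set
$e^{ik(\tau+\tau')}=-1$. On $\Sigma_y$ we have
$e^{ik\tau}=e^{ik\tau'}=-1$, so $e^{ik(\tau+\tau')}=1$. Thus (\ref{cond})
holds with $R_y$ and the shift $\tau+\tau'$. \hfill$\square$

\medskip
For an easy-axis field with $\hat h_z(1)\ne0$, smoothness of the waveform is
enough. Indeed, by (\ref{odd}) the function
$\langle[(\gamma+\partial_t)^{-1}h_z]^N\rangle$, which is meromorphic in
$\gamma$, vanishes for odd $N\ge3$. The coefficient of $(\gamma+i)^{1-N}$ in
its expansion at $\gamma=-i$ is $i\hat h_z(1)^{N-1}\hat h_z(1-N)$. So zero
drift implies that all even harmonics vanish.

\section{Average DW velocity in the cubic order}\label{s6}

We return to arbitrary $\lambda,\kappa,\omega$ and take $\bH=(0,0,H(t))$.
By (\ref{sym}), $v_+=v_-=:v$, and $v$ is odd in $H$. The domains are not
tilted, so $\eta$ and $a$ vanish at infinity.

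Multiply (\ref{eb}) by $b_x\sech^2a$ and (\ref{ea}) by $a_x\sech^2a$. Adding
and integrating, we get
$$\lambda\int\partial_t\bS\cdot\partial_x\bS\,dx
-\frac d{dt}\int b_x\tanh a\,dx=2H .$$
The collective-coordinate form of this balance underlies the sum rule of
\cite{ak}. Averaging in the moving frame gives the exact relation
$\langle cI\rangle=\langle K\rangle$, where
\begin{align*}
I&=\int(b_\xi^2+a_\xi^2)\sech^2a\,d\xi,\\
K&=\int(b_tb_\xi+a_ta_\xi)\sech^2a\,d\xi .
\end{align*}
It allows us to find the third-order velocity from the second-order profile.

Let subscripts denote orders in $H$. In the first order $\eta_1=0$ and
$a_1=\varphi(t)n$, where
\begin{equation}\label{phi}
(1+\lambda^2)\dot\varphi+\lambda\kappa\varphi=-H,\qquad
c_1=\lambda\dot\varphi+\kappa\varphi .
\end{equation}
Put $\chi=-n'=n\tanh\xi$. The second-order sources in (\ref{lin}) are
$$f_1=c_1\varphi\chi+2\varphi^2n^2\chi,\qquad
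f_2=-(\lambda c_1+H)\varphi\chi=\varphi\dot\varphi\chi .$$
They are odd, so $c_2=0$. Since $L\chi=4n^2\chi$, the substitution
$\eta_2=\frac12\varphi^2\chi+w$ leads to
\begin{align}
\lambda\dot w-\dot a_2+Lw&=\kappa\varphi^2\chi,\nonumber\\
\dot w+\lambda\dot a_2+(L+\kappa)a_2&=0 .\label{sec}
\end{align}
Using $(\chi,\chi)=2/3$, $(n^2,n^2)=4/3$ and $(\eta_t,n)=0$, we find
\begin{align*}
I&=2+2(w,\chi)+O(H^3),\\
K&=\dot\varphi\,(a_2,\chi)-\varphi\,(\dot a_2,\chi)+O(H^4).
\end{align*}
Therefore
\begin{equation}\label{v3}
v_3=\big\langle\dot\varphi\,(a_2,\chi)-c_1(w,\chi)\big\rangle .
\end{equation}

The continuum eigenfunctions of $L$ are
$(\tanh\xi-ik)e^{ik\xi}/\sqrt{2\pi\ell}$, with $\ell=1+k^2$ \cite{win}. We
have $\chi'+\chi\tanh\xi=n^3$, and the Fourier transform of $n^3$ is
$\frac\pi2\ell\sech(\pi k/2)$. So the spectral density of $\chi$ is
$\frac\pi8\ell\sech^2(\pi k/2)\,dk$, with total mass $2/3$.

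For a harmonic $e^{i\Omega t}$, the solution of (\ref{sec}) is
$$(w,\,a_2)=\frac{(\ell+\kappa+i\lambda\Omega,\ -i\Omega)}
{\Delta_\Omega}\ \kappa\varphi^2\chi,$$
where
$\Delta_\Omega=(\ell+i\lambda\Omega)(\ell+\kappa+i\lambda\Omega)-\Omega^2$.
In (\ref{v3}) it is paired with the harmonic $-\Omega$ of $\varphi$. Note
that
$$(\kappa-i\lambda\Omega)(\ell+\kappa+i\lambda\Omega)+\Omega^2
=(\ell+\kappa)(\ell+\kappa+i\lambda\Omega)-\Delta_\Omega .$$
As a result,
\begin{equation}\label{cub}
v=-\kappa\sum_{j\ne0}\hat\varphi(-j)\,\widehat{\varphi^2}(j)\,G(j\omega)
+O(H^5),
\end{equation}
where $\varphi$ is the periodic solution of (\ref{phi}) and
\begin{equation}\label{G}
G(\Omega)=-\frac23+\frac\pi8\int_{-\infty}^{\infty}
\frac{\ell(\ell+\kappa)(\ell+\kappa+i\lambda\Omega)}
{\Delta_\Omega\cosh^2(\pi k/2)}\,dk .
\end{equation}
For $H=H_1\cos\omega t+H_2\cos(2\omega t+\theta)$ this becomes
\begin{equation}\label{bih}
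v_3=\frac{\kappa H_1^2H_2}4\,\mbox{Re}\,
\frac{e^{i\theta}\,[2G(\omega)+G(-2\omega)]}
{(\lambda\kappa-i\omega')^2(\lambda\kappa+2i\omega')},
\end{equation}
with $\omega'=(1+\lambda^2)\omega$.

From (\ref{G}), $G(0)=\kappa/2$. Replacing $G$ by this value and $\omega'$ by
$\omega$ in (\ref{bih}) reproduces both the amplitude and the phase lag of
the formula of \cite{zo}, with $\Gamma=\lambda\kappa/2$. That formula is
thus the low-frequency, weak-damping limit of the exact coefficient. On the
other hand, $G(\pm\infty)=-2/3$. Hence
\begin{equation}\label{lim}
\frac{v_3}{H_1^2H_2}=
\begin{cases}
\dfrac{3\cos\theta}{8\lambda^3\kappa}+o(1),&\omega\to0,\\[2mm]
\dfrac{\kappa\sin\theta+o(1)}{4\omega'^3},&\omega\to\infty .
\end{cases}
\end{equation}
The first line agrees with the average of the stationary Walker velocity
\cite{sw}. The second is opposite in sign to the term
$-3\kappa^2\sin\theta/(16\omega^3)$ given by the adiabatic formula.

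The two limits cannot both vanish. So for {\it every} $\lambda$, $\kappa$
and $\theta$, the cubic coefficient is nonzero outside a discrete set of
frequencies. If $\sin2\theta<0$, it changes sign as the frequency grows.

The spin-wave gap $\Omega_0=\sqrt{1+\kappa}$ appears at weak damping. Near
$k=0$ we have $\Delta_{\Omega_0}\simeq(2+\kappa)(k^2+i\lambda\Omega_0)$, so
$$G(\Omega_0)\sim\frac{\pi^2(1+\kappa)^2}
{8(2+\kappa)\sqrt{i\lambda\Omega_0}},\qquad\lambda\to0 .$$
The amplitude of (\ref{bih}) therefore grows as $\lambda^{-1/2}$ at
$\omega=\Omega_0/2$ and at $\omega=\Omega_0$. Above the gap, the
Sokhotski-Plemelj formula gives
$$\lim_{\lambda\to0}\mbox{Im}\,G(\Omega)=
-\frac{\pi^2\ell(\ell+\kappa)^2}{8k(2\ell+\kappa)\cosh^2(\pi k/2)},$$
where $k>0$ solves $\ell(\ell+\kappa)=\Omega^2$. For
$\Omega_0/2<\omega<\Omega_0$, the coefficient (\ref{bih}) thus has a nonzero
limit as $\lambda\to0$ even for the time-symmetric drive $\theta=0$. The
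emission of spin waves is absent from the adiabatic theory, which predicts
zero in this limit.

\section{Discussion and conclusions}

We have shown that the two symmetries of \cite{zo} account for every
real-analytic waveform that never produces a net DW drift in a weak field.
In the examples below, ``drift'' means a nonzero velocity for generic
parameters, in the sense of the Theorem.

A field along OZ gives a drift if and only if no time shift reverses its
sign. In particular, $H_1\cos\omega t+H_2\cos(m\omega t+\theta)$ with
$H_1H_2\ne0$ does so for every even $m$ and every $\theta$. A field along OX
moves the two polarities in opposite directions under the same condition. A
weak field along OY leaves each polarity at rest on average. The
counter-propagation reported in \cite{zo} for this last orientation
therefore cannot belong to the weak-field branch.

Suppose next that two components carry single harmonics with coprime
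numbers. In the XY plane there is a net drift exactly when both numbers are
odd. In the XZ and YZ planes there is one exactly when the number of the
easy-axis harmonic is even. This proves the rules proposed in \cite{zo} on
symmetry grounds. Three components can also cooperate. The waveform
$\bh=(\cos2s,\cos4s,\cos s)$ gives a net drift, although no pair of its
components does.

The exceptional set in the Theorem cannot be removed, since the velocity
has reversals by (\ref{lim}). The Theorem does not locate this set, and for
a general waveform it does not exclude exceptional values of
$(\lambda,\kappa)$. All results concern weak fields, with a threshold that
depends on the parameters. We have performed no simulations. Those of
\cite{zo} for the easy axis used $H_1/\omega=0.5$, where terms beyond
(\ref{bih}) need not be small.

Finally, it would be of interest to remove the analyticity assumption
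completely, and to treat fields strong enough to make the wall precess.
Similar converse statements may be sought for chiral walls,
antiferromagnets and two-dimensional textures.

\end{document}
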